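\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\renewcommand{\emptyset}{\varnothing}

\title[Comeagre orbits in metrizable universal minimal flows]{A short proof that metrizable universal minimal flows have a comeagre orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ben Yaacov, Melleray, and Tsankov that the universal minimal flow of a Polish group has a comeagre orbit as soon as it is metrizable. The proof needs only the defining properties of the Samuel compactification and elementary Baire category.
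\end{abstract}

\maketitle

\section{Introduction}

All minimal flows of a topological group $G$ are factors of a single one, its \emph{universal minimal flow} $M(G)$ (definitions are collected at the end of this section). Although $M(G)$ is often enormous, it is metrizable for many Polish groups of interest, notably for many of the automorphism groups studied by Kechris, Pestov, and Todorcevic~\cite{KPT}. By work of Melleray, Nguyen Van Th\'e, and Tsankov~\cite{MNT} and of Ben Yaacov, Melleray, and Tsankov~\cite{BMT}, it then always has the same form.

\begin{thm}[\cite{BMT,MNT}]\label{t:structure}
If $G$ is a Polish group and $M(G)$ is metrizable, then $M(G)\cong\widehat{G/H}$ for some closed subgroup $H\le G$ that is co-precompact and extremely amenable.
\end{thm}

The subgroup $H$ is the stabilizer of a point with comeagre orbit. Whether such a point must exist was asked by Angel, Kechris, and Lyons~\cite{AKL}. Zucker~\cite{Z16} gave a positive answer for closed subgroups of $S_\infty$, and the general case is the main theorem of~\cite{BMT}. Our purpose is to simplify its proof.

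\begin{thm}[\cite{BMT}]\label{t:main}
If $G$ is a Polish group and $M(G)$ is metrizable, then $M(G)$, and indeed every minimal $G$-flow, has a comeagre orbit.
\end{thm}

(The statement for all minimal flows is equivalent to the one for $M(G)$ by \cite[Proposition~14.1]{AKL}; we obtain it directly.)

The original proof, which is also the one in Melleray's recent notes~\cite{M26}, puts a topometric structure on the Samuel compactification $S(G)$ and shows that its metric and its topology agree on metrizable subsets. It then uses a retraction of $S(G)$ onto $M(G)$ to verify a criterion of Rosendal for the existence of a comeagre orbit. A second proof is due to Zucker~\cite{Z18}. Given a metrizable minimal flow $X$ whose orbits are all meagre, he extracts from Rosendal's criterion an infinite sequence of open sets that are uniformly far apart for the action. He then builds a space of near ultrafilters on the open sets of $X$, proves that it is a minimal flow, and uses the sequence to show that it is not metrizable. These methods are developed much further in \cite{Z21,BZ}.

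We keep Zucker's plan of deriving a contradiction from such a sequence, and shorten both of its halves. To rule the sequence out, we pull it back along an arbitrary $G$-map $S(G)\to X$ and split it into even and odd terms, as in the proof of \cite[Theorem~2.3]{BMT}. This needs no topometric structure, no retraction, and no auxiliary flow. To produce the sequence, we dispense with Rosendal's criterion by naming a point with comeagre orbit in advance: \emph{any point will do that lies on the boundary of no set $VW$}, where $V$ is a basic neighbourhood of $1_G$ and $W$ is a basic open subset of $X$. Discarding countably many boundaries is a classical device, familiar from the generic continuity of semicontinuous set-valued maps (Fort~\cite{Fort}); the relevant maps here are $x\mapsto\cl{Vx}$.

Our terminology is the usual one. A \emph{$G$-flow} is a non-empty compact Hausdorff space with a continuous $G$-action, and a \emph{$G$-map} is a continuous equivariant map. A flow is \emph{minimal} if it has no proper subflow, and $M(G)$ is the minimal flow, unique up to isomorphism, that admits a $G$-map onto every minimal flow. A group is \emph{extremely amenable} if each of its flows has a fixed point. A closed subgroup $H\le G$ is \emph{co-precompact} if for each neighbourhood $V$ of $1_G$ we have $G=VFH$ with $F$ finite. In that case the completion $\widehat{G/H}$ of $G/H$, for the quotient of the right uniformity, is a $G$-flow.

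Section~\ref{s:samuel} contains the only lemma that we need. In Section~\ref{s:proof} we prove Theorem~\ref{t:main} and then, for completeness, deduce Theorem~\ref{t:structure} from it.

\section{Separated open sets and the Samuel compactification}\label{s:samuel}

Throughout, $G$ is a Polish group and $d$ is a bounded, compatible, right-invariant metric on $G$. The \emph{Samuel compactification} $S(G)$ is the spectrum of the algebra of bounded uniformly continuous functions on $(G,d)$. It is a $G$-flow in which $G$, acting on itself by left translation, sits as a dense orbit (see, for example, \cite{Pestov}). We use two of its standard properties.
\begin{itemize}
\item[(S1)] If $X$ is a $G$-flow and $x\in X$, then $g\mapsto gx$ extends to a $G$-map $S(G)\to X$.
\item[(S2)] If $A,B\sub G$ and $VA\cap B=\emptyset$ for some neighbourhood $V$ of $1_G$, then $A$ and $B$ have disjoint closures in $S(G)$.
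\end{itemize}
The first is the universal property of $S(G)$. The second holds because the function $d(\cdot,A)$, which vanishes on $A$ and is bounded away from $0$ on $B$, extends continuously to $S(G)$. By (S1), every minimal subflow of $S(G)$ is universal, and we identify $M(G)$ with one of them.

\begin{lem}\label{l:separated}
Suppose that $M(G)$ is metrizable. Let $X$ be a minimal $G$-flow and $V$ a symmetric neighbourhood of $1_G$. Then there is no infinite sequence $(W_n)$ of non-empty open subsets of $X$ such that $VW_m\cap W_n=\emptyset$ for all $m<n$.
\end{lem}

\begin{proof}
Suppose that $(W_n)$ is such a sequence. As $V$ is symmetric, $VW_m\cap W_n=\emptyset$ for all $m\ne n$. Take any $G$-map $\pi\colon S(G)\to X$. Since $X$ is minimal, $\pi(M(G))=X$, so there are $p_n\in M(G)$ with $\pi(p_n)\in W_n$. Since $M(G)$ is compact and metrizable, we may pass to a subsequence and assume that $p_n\to p$.

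Let $A_n=G\cap\pi^{-1}(W_n)$. Then $p_n\in\cl{A_n}$, because $G$ is dense and $\pi^{-1}(W_n)$ is open. Hence $p$ is in the closure of both $A=\bigcup_n A_{2n}$ and $B=\bigcup_n A_{2n+1}$. But $VA\cap B=\emptyset$ by the equivariance of $\pi$, which contradicts (S2).
\end{proof}

\begin{rmk}
The statement of the lemma is known. It is what the near ultrafilter construction of \cite[Section~2]{Z18} provides, and it also follows from a characterization of metrizability by syndetic sets due to Domat, Iyer, and Shinko (quoted in \cite[Section~3]{Iyer}). Sets of return times such as the $A_n$ were already used to prove non-metrizability for locally compact, non-compact groups in \cite[Appendix~2]{KPT}.
\end{rmk}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $X$ be a minimal $G$-flow; as a factor of $M(G)$, it is metrizable. Fix a countable basis $\cV$ of symmetric open neighbourhoods of $1_G$ and a countable basis $\cW$ of non-empty open subsets of $X$. For $V\in\cV$ and $W\in\cW$, the set $VW$ is open, so its boundary is nowhere dense. By the Baire category theorem, some $x\in X$ lies on none of these boundaries. Since $W\cap Vx=\emptyset$ means that $x\notin VW$, we have
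\begin{equation}\label{e:generic}
W\cap Vx=\emptyset\implies x\notin\cl{VW}\qquad(V\in\cV,\ W\in\cW).
\end{equation}

We claim that $Vx$ is somewhere dense for every $V\in\cV$. Suppose that $Vx$ is nowhere dense, and choose sets $W_0,W_1,\ldots\in\cW$, all disjoint from $Vx$, as follows. Given $W_m$ for $m<n$, the open set
\[
X\setminus\bigcup_{m<n}\cl{VW_m}
\]
contains $x$ by \eqref{e:generic}. Being non-empty, it contains some $W_n\in\cW$ disjoint from the nowhere dense set $Vx$. The sequence $(W_n)$ contradicts Lemma~\ref{l:separated}, and the claim is proved.

The conclusion is now standard. If closed sets $F_0,F_1,\ldots$ cover $Gx$, then by the Baire category theorem in $G$, one of the closed sets $\{g:gx\in F_k\}$ contains a set $g_0V$ with $g_0\in G$ and $V\in\cV$. So $F_k\supseteq g_0\cl{Vx}$ has non-empty interior, and thus $Gx$ is not meagre. Being analytic, $Gx$ has the Baire property \cite[21.6]{Kechris}, so it is comeagre in some non-empty open set, and hence in every translate of that set. By minimality, finitely many of these translates cover $X$. Therefore $Gx$ is comeagre.
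\end{proof}

Theorem~\ref{t:structure} now follows from \cite[Theorem~1.2]{MNT}. We include a direct deduction, adapted from \cite[Section~3]{MNT}, since the tools of Section~\ref{s:samuel} make it brief. It uses two classical results that were not needed above.
\begin{itemize}
\item (Ellis; see \cite[Proposition~3.3]{Uspenskij}.) Every $G$-map $M(G)\to M(G)$ is an automorphism.
\item (Effros~\cite{Effros}.) If $G$ acts continuously on a Polish space and $x$ is a point with non-meagre orbit and stabilizer $H$, then $gH\mapsto gx$ is a homeomorphism from $G/H$ onto $Gx$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:structure}]
By Theorem~\ref{t:main} and (S1), there is a $G$-map $\pi\colon S(G)\to M(G)$ such that $x=\pi(1_G)$ has a comeagre orbit in $M(G)$. This remains true if we compose $\pi$ with the inverse of the automorphism $\pi|_{M(G)}$, so we may assume that $\pi$ is the identity on $M(G)$. Let $H$ be the stabilizer of $x$.

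We first show that $x$ is in the closure of $H$ in $S(G)$. Take a net $(g_i)$ in $G$ converging to $x$. Applying $\pi$ gives $g_ix\to x$, so $d(g_i,H)\to0$ by Effros's theorem. Choose $h_i\in H$ with $d(g_i,h_i)\to0$, that is, $h_ig_i^{-1}\to1_G$. Then $h_i=(h_ig_i^{-1})g_i\to x$.

To see that $H$ is extremely amenable, let $Y$ be an $H$-flow and $y\in Y$. Passing to a subnet, assume that $h_iy\to z$, and suppose that $hz\ne z$ for some $h\in H$. There are then neighbourhoods $P$ of $z$, $Q$ of $hz$, and $V$ of $1_G$ such that $(V\cap H)P\cap Q=\emptyset$. The sets $A=\{k\in H:ky\in P\}$ and $B=\{k\in H:ky\in Q\}$ satisfy $VA\cap B=\emptyset$. However, eventually $h_i\in A$ and $hh_i\in B$, and both nets converge to $x=hx$. This contradicts (S2), so $z$ is a fixed point.

If $H$ were not co-precompact, there would be a symmetric open $V\ni1_G$ and a sequence $(a_n)$ in $G$ with $a_n\notin V^3a_mH$ for all $m<n$. By Effros's theorem, there are open sets $W_n\sub M(G)$ with $W_n\cap Gx=Va_nx$. For $m<n$ we have
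\[
VW_m\cap W_n\cap Gx=V^2a_mx\cap Va_nx=\emptyset .
\]
As $Gx$ is dense, the open set $VW_m\cap W_n$ is empty, contrary to Lemma~\ref{l:separated}.

Thus $\widehat{G/H}$ is a $G$-flow, and by (S1), $g\mapsto gH$ extends to a $G$-map $\rho\colon S(G)\to\widehat{G/H}$. Since $h_i\to x$, the point $\rho(x)$ is the coset $H$, and so $\rho(gx)=gH$ for all $g\in G$. In the other direction, $gH\mapsto gx$ is uniformly continuous and extends to a $G$-map $\widehat{G/H}\to M(G)$. This map and $\rho|_{M(G)}$ are mutually inverse on dense orbits, hence everywhere.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKL} O.~Angel, A.~S.~Kechris, and R.~Lyons, \emph{Random orderings and unique ergodicity of automorphism groups}, J. Eur. Math. Soc. \textbf{16} (2014), 2059--2095.

\bibitem{BZ} G.~Basso and A.~Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem{BMT} I.~Ben Yaacov, J.~Melleray, and T.~Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77.

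\bibitem{Effros} E.~G.~Effros, \emph{Transformation groups and $C^*$-algebras}, Ann. of Math. (2) \textbf{81} (1965), 38--55.

\bibitem{Fort} M.~K.~Fort, Jr., \emph{Points of continuity of semi-continuous functions}, Publ. Math. Debrecen \textbf{2} (1951), 100--102.

\bibitem{Iyer} S.~Iyer, \emph{Universal minimal flows of homeomorphism groups of continua}, arXiv:2606.20407.

\bibitem{Kechris} A.~S.~Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics, vol.~156, Springer, 1995.

\bibitem{KPT} A.~S.~Kechris, V.~G.~Pestov, and S.~Todorcevic, \emph{Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{M26} J.~Melleray, \emph{Some aspects of topological dynamics of Polish groups (with an introduction to descriptive set theory)}, arXiv:2602.23799.

\bibitem{MNT} J.~Melleray, L.~Nguyen Van Th\'e, and T.~Tsankov, \emph{Polish groups with metrizable universal minimal flows}, Int. Math. Res. Not. (2016), no.~5, 1285--1307.

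\bibitem{Pestov} V.~Pestov, \emph{Dynamics of infinite-dimensional groups}, University Lecture Series, vol.~40, American Mathematical Society, 2006.

\bibitem{Uspenskij} V.~Uspenskij, \emph{On universal minimal compact $G$-spaces}, Topology Proc. \textbf{25} (2000), 301--308.

\bibitem{Z16} A.~Zucker, \emph{Topological dynamics of automorphism groups, ultrafilter combinatorics, and the generic point problem}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6715--6740.

\bibitem{Z18} A.~Zucker, \emph{A direct solution to the generic point problem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 2143--2148.

\bibitem{Z21} A.~Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

\end{thebibliography}

\end{document}
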